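\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,algorithm,algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ct}{\mathcal T}
\newcommand{\Fp}{\mathcal F^{+}}
\newcommand{\Fm}{\mathcal F^{-}}
\newcommand{\OPT}{\texttt{OPT}}
\newcommand{\BIS}{\texttt{BIS}}
\newcommand{\E}{\mathbb E}
\newcommand{\pE}{\widetilde{\mathbb E}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\mc}{\operatorname{mc}}
\newcommand{\eps}{\varepsilon}

\title{Bisect and Keep the Vectors:\\ A 0.64 Approximation for Hierarchical Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hierarchical Clustering arranges a dataset in a tree so that similar points stay together for as long as possible. We study the Moseley--Wang objective, the maximization counterpart of Dasgupta's cost. Ahmadian et al.\ approximated it within $0.4246$ by starting the tree with a \textsc{Max-Uncut Bisection}, and Alon, Azar and Vainstein raised the guarantee of this approach to $0.585$. We give a polynomial-time $(0.64-\eps)$-approximation for every fixed $\eps>0$. The algorithm solves one semidefinite relaxation of the bisection problem and uses its vectors at every level of the tree, so that what an edge loses in the first split is largely recovered in the later ones. We also prove that the objective is APX-hard, even for 0-1 similarities, without the \textsc{Small Set Expansion} hypothesis that was previously needed.
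\end{abstract}

\section{Introduction}

Hierarchical Clustering (HC) describes a dataset by a rooted tree. The data points sit at the leaves, and each internal node stands for the cluster of points below it. Because one tree records clusters of all sizes, HC is a standard tool in phylogenetics, gene expression studies and network analysis. Its treatment as an optimization problem goes back to the following proposal of Dasgupta.

\begin{definition}[HC Cost~\cite{D16}]
Let $w_{ij}\ge0$ be the similarity of points $i$ and $j$. The cost of a tree $\ct$ is
\[
\Fm(\ct)=\sum_{i<j}w_{ij}\,|\ct(i,j)|,
\]
where $\ct(i,j)$ is the smallest cluster of $\ct$ containing both $i$ and $j$.
\end{definition}

This cost can be approximated within $O(\sqrt{\log n})$~\cite{CC17,CKMM18}, and within no constant factor under the \textsc{Small Set Expansion} (SSE) hypothesis~\cite{CC17,RP16}. Moseley and Wang~\cite{MW17} turned to the complementary maximization objective (Definition~\ref{def:MW}), for which both \textsc{Average-Linkage} and a random tree achieve $1/3$. Charikar, Chatziafratis and Niazadeh~\cite{CCN19} reached $0.3363$ by semidefinite programming.

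Ahmadian et al.~\cite{ACE20} then proposed to make the top split with a \textsc{Max-Uncut Bisection} algorithm and to finish both halves with a $1/3$-approximation. They proved a ratio of $0.4246$, and showed APX-hardness under SSE. Alon, Azar and Vainstein~\cite{AAV20} showed that this strategy in fact achieves $\frac23\cdot0.8776\approx0.585$. Here $0.8776$ is the approximation ratio for the bisection problem~\cite{ABG16,WDX15}, and $\frac23$ is what a typical uncut edge earns, as a fraction of $n$. To our knowledge, $0.585$ is the best ratio proved so far.

\medskip
\noindent{\bf Contributions:} We obtain a ratio of $0.64-\eps$. Our starting point is that the two losses in the product $\frac23\cdot0.8776$ need not hit the same edges. Rounding the bisection relaxation loses on an edge only if the vectors of its endpoints are positively correlated. If we keep splitting the clusters by random hyperplanes through those same vectors, then such an edge tends to survive the later splits, and it earns more than $\frac23$. We prove an inequality for a single edge which shows that this gain cancels about two thirds of the gap between $0.585$ and $\frac23$. The proof is analytic, apart from a few numerical evaluations that are displayed in the text.

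The ingredients that we take from earlier work are the comparison between trees and bisections of~\cite{AAV20}, the conditioning procedure of~\cite{BRS11,RT12}, the bias-preserving rounding of Raghavendra and Tan~\cite{RT12}, and the formula of~\cite{CCN19} for the way a hyperplane splits three vectors. The algorithm of~\cite{CCN19} also rounds vectors, but only for its first split.

On the hardness side, we show that approximating the objective within some constant factor $1-\eps_0$ is NP-hard, even for 0-1 similarities. This removes SSE from the hardness theorem of~\cite{ACE20}. We do not determine the optimal ratio, which remains open. Table~\ref{tab:result} compares the results.

\begin{table}[ht]
\centering
\begin{tabular}{|c||c|c|c|c|c|}
\hline
 & \cite{MW17} & \cite{CCN19} & \cite{ACE20} & \cite{AAV20} & This paper\\ \hline
Approx. & $1/3$ & $0.3363$ & $0.4246$ & $0.585$ & $\mathbf{0.64}-\eps$\\ \hline
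Hardness & NP-hard & -- & APX-hard under SSE & -- & {\bf APX-hard}\\ \hline
\end{tabular}
\caption{\label{tab:result}Results for the Moseley--Wang objective.}
\end{table}

\noindent{\bf Further Related Work:} Near-optimal trees can be found when the similarities are dense in a suitable sense~\cite{VCC21}, or with the help of an oracle for the optimal tree~\cite{BEWZ25}. Objectives for dissimilarity data are studied in~\cite{CKMM18,CCN19,RS21}. Limits of the conditioning-and-rounding method for bisection problems appear in~\cite{BHPZ25}. Recent preprints prove NP-hardness within every constant factor for \textsc{Uniform Sparsest Cut}~\cite{OAI26}, and for \textsc{Minimum Bisection} and \textsc{Minimum Linear Arrangement}~\cite{B26}. Those are multiplicative statements about minimization problems. Our objective requires an additive gap proportional to $n$ times the total weight, and our reduction does not use them.

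\medskip
\noindent{\bf Organization:} Section~\ref{sec:prelim} fixes notation and describes the algorithm. Section~\ref{sec:alg} proves the approximation guarantee and Section~\ref{sec:hard} proves the hardness result. Section~\ref{sec:concl} discusses what is left open.

\section{Preliminaries}\label{sec:prelim}

The input is a graph $G$ on a set $V$ of $n$ vertices with weights $w_{ij}\ge0$. Let $W=\sum_{i<j}w_{ij}>0$ and $d_i=\sum_{j\ne i}w_{ij}$. We write $ij|k$ if $k\notin\ct(i,j)$, that is, if $k$ is split off while $i$ and $j$ are still together.

\begin{definition}[HC Objective~\cite{MW17}]\label{def:MW}
The value of a tree $\ct$ is
\begin{equation}\label{eq:obj}\tag{*}
\Fp(\ct)=\sum_{i<j}w_{ij}\bigl(n-|\ct(i,j)|\bigr)=\sum_{i<j}w_{ij}\,\bigl|\{k: ij|k\}\bigr|.
\end{equation}
\end{definition}

The maximum value is denoted by $\OPT$, and is attained by a binary tree. A random binary tree satisfies each $ij|k$ with probability $1/3$, so $(n-2)W/3\le\OPT\le nW$.

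\medskip
\textsc{Max-Uncut Bisection}: For even $n$, this problem asks for a partition of $V$ into two equal halves that maximizes the weight of the edges inside the halves. We denote its optimum by $\BIS$.

\medskip
\textsc{Lasserre Relaxation}: A \emph{pseudo-expectation} of degree $d$ is a linear functional $\pE$ on polynomials of degree at most $d$ in $x\in\{\pm1\}^n$, with $\pE1=1$ and $\pE f^2\ge0$ whenever $\deg f\le d/2$. One can optimize over these by a semidefinite program of size $n^{O(d)}$; as usual, we ignore the arbitrarily small numerical error in solving it. We use the following standard facts for even $d\ge4$ (see~\cite{BRS11,RT12}). Every pair $(x_i,x_j)$ has a true joint distribution, and the covariance matrix is positive semidefinite. Conditioning on the value of one variable gives a pseudo-expectation of degree $d-2$. If that value is drawn from its marginal distribution, the conditioned functional has mean $\pE$.

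\medskip
\textsc{Gaussian Rounding}: Let $\Phi$ be the standard normal distribution function. For $b\in(-1,1)$ put $t(b)=\Phi^{-1}(\frac{1+b}2)$. If $g$ is standard normal, then $\operatorname{sign}(t(b)-g)$ has mean $b$. For $\rho\in(-1,1)$ put
\[
c(\rho)=\tfrac2\pi\arcsin\rho,\qquad\text{so that }|c(\rho)|\le|\rho|.
\]
Let $g_1,g_2$ be jointly Gaussian standard normals with correlation $\rho$, and let $t_i=t(b_i)$. By Plackett's identity~\cite{P54}, the covariance of $\operatorname{sign}(t_1-g_1)$ and $\operatorname{sign}(t_2-g_2)$ is
\begin{equation}\label{eq:C}
C(b_1,b_2,\rho)=\frac2\pi\int_0^{\arcsin\rho}\exp\left(-\frac{(t_1+t_2)^2}{4(1+\sin\psi)}-\frac{(t_1-t_2)^2}{4(1-\sin\psi)}\right)d\psi .
\end{equation}
In particular $|C|\le|\rho|$, and $C(0,0,\rho)=c(\rho)$. We will also need the classical bounds~\cite{P49}
\begin{equation}\label{eq:polya}
e^{-2t^2/\pi}\le1-b^2\le e^{-t^2/2}\qquad(t=t(b)).
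\end{equation}
They hold because $b^2$ is the Gaussian measure of the square $[-|t|,|t|]^2$, which lies between the measures of the inscribed disk and of the centered disk of the same area.

\begin{algorithm}[ht]
\caption{\textsc{Decorrelated Bisection Vectors}}\label{algo:sdp}
\begin{algorithmic}[1]
\State \textbf{input:} Weights $w$ on an even number $n$ of vertices, and $\eta\in(0,\frac12)$. Let $L=\lceil\eta^{-4}\rceil$.
\State Among pseudo-expectations of degree $2L+4$ with $\pE(\sum_ix_i)^2=0$, maximize $\sum_{i<j}w_{ij}\pE\frac{1+x_ix_j}2$.
\State Pick $\ell\in\{0,\dots,L-1\}$ uniformly. Repeat $\ell$ times: draw a vertex $k$ with probability $\nu(k)=\frac1{2n}+\frac{d_k}{4W}$, draw $x_k$ from its current marginal, and condition $\pE$ on the outcome.
\State Let $b_i=(1-\eta)\pE x_i$ and $\Gamma=(1-\eta)^2\Cov+(2\eta-\eta^2)I$, where $\Cov$ is the covariance matrix of $\pE$.
\State Return the numbers $b_i$ and unit vectors $z_i$ with $\langle z_i,z_j\rangle=\Gamma_{ij}/\sqrt{\Gamma_{ii}\Gamma_{jj}}$.
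\end{algorithmic}
\end{algorithm}

\begin{algorithm}[ht]
\caption{HC via \textsc{Bisection Vectors}}\label{algo:hc}
\begin{algorithmic}[1]
\State \textbf{input:} The output $(b_i,z_i)_{i\in V}$ of Algorithm~\ref{algo:sdp}.
\State With probability $0.934$ set $\beta=b$. Otherwise set $\beta=0$.
\State Draw a standard Gaussian vector $g$ and split $V$ according to the sign of $t(\beta_i)-\langle g,z_i\rangle$.
\While{some current cluster has at least two vertices}
\State Draw a fresh standard Gaussian vector $g$ and split every cluster according to the sign of $\langle g,z_i\rangle$.
\EndWhile
\State Return the tree formed by the splits, omitting those with an empty side.
\end{algorithmic}
\end{algorithm}

\section{0.64 approximation for HC}\label{sec:alg}

Algorithm~\ref{algo:sdp} gives each vertex a bias $b_i$ and a unit vector $z_i$. Algorithm~\ref{algo:hc} uses the biases for the top split only, and the vectors for all splits.

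\begin{theorem}\label{thm:main}
For every fixed $\eps>0$ there is a randomized algorithm, running in expected polynomial time, whose output has expected value at least $(0.64-\eps)\OPT$ under objective~\eqref{eq:obj}. More precisely, for even $n$, Algorithms~\ref{algo:sdp} and~\ref{algo:hc} return a tree with
\begin{equation}\label{eq:main}
\E\,\Fp(\ct)\ \ge\ 0.64\,n\cdot\BIS-(2+7\eta n)W .
\end{equation}
\end{theorem}

\noindent{\bf Remark:} No algorithm, whatever its running time, can replace $0.64$ in~\eqref{eq:main} by a constant above $\frac23$ for all $\eta$. Indeed, two disjoint cliques on $n/2$ vertices have $\BIS=W$ and $\OPT=\frac23(n-1)W$.

\subsection{Overview of the proof}

\paragraph{Step 1:} We recall from~\cite{AAV20} that $\OPT\le n\cdot\BIS$ (Proposition~\ref{prop:aav}). It is therefore enough to compete with the bisection relaxation.

\paragraph{Step 2:} After conditioning, the vectors of the endpoints of a typical edge are nearly orthogonal to those of almost all other vertices (Lemma~\ref{lem:sdp}).

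\paragraph{Step 3:} This lets us compute the contribution of all levels of the tree at once. An edge with correlation $\rho$ that survives the top split with probability $p$ earns about $\frac{2p}{3-c(\rho)}\,n$ (Proposition~\ref{prop:edge}). Finishing with random splits would give only $\frac{2p}3\,n$.

\paragraph{Step 4:} We show that $\frac{2p}{3-c(\rho)}$ is at least $0.64$ times the value of the edge in the relaxation (Lemma~\ref{lem:key}). Positive and negative correlations are handled in Propositions~\ref{prop:pos} and~\ref{prop:neg}. The small chance of discarding the biases is there to protect edges whose endpoints are biased in opposite directions.

\subsection{Proof of Theorem~\ref{thm:main}}

We assume that $n$ is even until the last paragraph of this section.

\begin{proposition}[\cite{AAV20}]\label{prop:aav}
$\OPT\le n\cdot\BIS$.
\end{proposition}

\begin{proof}
We repeat the short argument of~\cite{AAV20}. Take an optimal binary tree $\ct$, order the two children of each node at random, and list the leaves from left to right. Each leaf of $\ct(i,j)$ other than $i,j$ falls between $i$ and $j$ with probability $\frac12$. So the expected distance between $i$ and $j$ is $|\ct(i,j)|/2$. Close the list into a cycle and cut out a uniformly random arc of $n/2$ leaves. Two leaves at distance $d$ are separated with probability at most $2d/n$. Hence the edge $ij$ is uncut with probability at least $1-|\ct(i,j)|/n$.
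\end{proof}

From now on $\rho_{ij}=\langle z_i,z_j\rangle$. The next lemma is the conditioning argument of~\cite{BRS11,RT12}, with a distribution $\nu$ that accounts for both edge weight and vertex count.

\begin{lemma}\label{lem:sdp}
The output of Algorithm~\ref{algo:sdp} has the following properties.
\begin{enumerate}
\item[(a)] We have $|b_i|<1$ and $\sum_ib_i=0$. For $i\ne j$ we have $|\rho_{ij}|\le1-\eta$, and there are two $\pm1$ random variables with means $b_i,b_j$ and correlation $\rho_{ij}$. Let $u_{ij}$ be the probability that they are equal.
\item[(b)] $\E\sum_{i<j}w_{ij}u_{ij}\ge\BIS-\eta W$.
\item[(c)] $\E\sum_id_i\sum_{k\ne i}|\rho_{ik}|\le8\eta nW$.
\end{enumerate}
\end{lemma}

\begin{proof}
The quantity $\pE(\sum_ix_i)^2$ is always nonnegative, and conditioning preserves its mean. It therefore stays zero, which forces $\sum_i\pE x_i=0$. Line~4 computes the means and covariances obtained when every $x_i$ is multiplied by an independent random sign of mean $1-\eta$. This supplies the required pairs of variables. Since $\Gamma\succeq\eta I$ and $\Gamma_{ii}=1-b_i^2\le1$, we also have $(\rho_{ij})\succeq\eta I$. This proves (a).

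The optimum in line~2 is at least $\BIS$, and conditioning preserves the objective in expectation. Part (b) follows because $u_{ij}=\frac12(1+(1-\eta)^2\pE x_ix_j)\ge\frac12(1+\pE x_ix_j)-\eta$.

Conditioning on a nonconstant $x_k$ lowers $\Var(x_i)$, in expectation, by $\Cov_{ik}^2/\Var(x_k)\ge\Cov_{ik}^2$. The potential $\sum_i\nu(i)\Var(x_i)$ lies in $[0,1]$. Summing its expected decrease over $L$ steps shows that, after the random number $\ell$ of steps,
\[
\E\sum_{i,k}\nu(i)\nu(k)\Cov_{ik}^2\le1/L\le\eta^4,\qquad\text{and so}\qquad \E\sum_{i,k}\nu(i)\nu(k)|\Cov_{ik}|\le\eta^2 .
\]
Part (c) follows from $\nu(i)\nu(k)\ge d_i/(8nW)$ and from $|\rho_{ik}|\le|\Cov_{ik}|/\eta$ for $k\ne i$.
\end{proof}

\begin{proposition}\label{prop:edge}
Fix the output of Algorithm~\ref{algo:sdp} and the choice of $\beta$. Let
\[
p_{ij}=\tfrac12\bigl(1+\beta_i\beta_j+C(\beta_i,\beta_j,\rho_{ij})\bigr)
\]
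be the probability that the top split keeps $i$ and $j$ together. Then
\[
\E\bigl[n-|\ct(i,j)|\bigr]\ \ge\ (n-2)\frac{2p_{ij}}{3-c(\rho_{ij})}-\frac34\sum_{k\ne i,j}\bigl(|\rho_{ik}|+|\rho_{jk}|\bigr).
\]
\end{proposition}

\begin{proof}
Fix $k\ne i,j$ and put $e_k=|\rho_{ik}|+|\rho_{jk}|$. In any random split into two parts, if $\delta$ denotes the pairwise separation probabilities, then $k$ is separated from both $i$ and $j$ with probability $\frac12(\delta_{ik}+\delta_{jk}-\delta_{ij})$. For the top split this probability is
\begin{equation}\label{eq:Pk}
P_k=\tfrac12(1+p_{ij}-p_{ik}-p_{jk})\ \ge\ \tfrac12p_{ij}-\tfrac14(\beta_i+\beta_j)\beta_k-\tfrac14e_k .
\end{equation}
With probability $p_{ij}-P_k$ the three vertices remain together.

Let $\theta=\arccos\rho_{ij}$ and $\theta_k=\arccos\rho_{ik}+\arccos\rho_{jk}$, and note that $\theta_k\ge\theta$ by the triangle inequality for angles. A random hyperplane separates two vectors with probability equal to their angle divided by $\pi$~\cite{GW95}. As in~\cite{CCN19}, it thus separates $k$ from both $i$ and $j$ with probability $(\theta_k-\theta)/2\pi$, and it breaks up the triple with probability $(\theta_k+\theta)/2\pi$. The rounds are independent, so a triple that survives the top split ends with $ij|k$ with probability
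\[
F_k=\frac{\theta_k-\theta}{\theta_k+\theta}.
\]
Put $F=\frac{\pi-\theta}{\pi+\theta}\in[0,1]$. Since $|\arcsin\rho|\le\frac\pi2|\rho|$,
\[
|F_k-F|=\frac{2\theta}{\theta_k+\theta}\cdot\frac{|\theta_k-\pi|}{\pi+\theta}\le\frac{|\theta_k-\pi|}\pi\le\frac{e_k}2 .
\]
Together with~\eqref{eq:Pk} this gives
\[
\Pr[ij|k]=P_k+(p_{ij}-P_k)F_k\ \ge\ p_{ij}\frac{1+F}2-\frac{1-F}4(\beta_i+\beta_j)\beta_k-\frac34e_k .
\]
Sum over $k\ne i,j$. The middle terms add up to a nonnegative number, because $\sum_{k\ne i,j}\beta_k=-(\beta_i+\beta_j)$. Finally, $\theta=\frac\pi2(1-c(\rho_{ij}))$ gives $\frac{1+F}2=\frac2{3-c(\rho_{ij})}$.
\end{proof}

What remains is an inequality about two random bits.

\begin{lemma}\label{lem:key}
Let two $\pm1$ random variables have means $b_1,b_2\in(-1,1)$ and correlation $\rho\in(-1,1)$, and let $u$ be the probability that they are equal. Put $c=c(\rho)$, $C=C(b_1,b_2,\rho)$ and
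\[
p=0.934\cdot\frac{1+b_1b_2+C}2+0.066\cdot\frac{1+c}2 .
\]
Then $\dfrac{2p}{3-c}\ge0.64\,u$.
\end{lemma}

\begin{proof}
Write $b_i=\tanh y_i$ and $s_i=\sqrt{1-b_i^2}=1/\cosh y_i$, and define
\[
\Sigma=|y_1+y_2|,\qquad\Delta=|y_1-y_2|,\qquad X=\cosh\Sigma,\qquad K=\frac1{s_1s_2}=\frac{X+\cosh\Delta}2 .
\]
Then $K(1+b_1b_2)=X$ and $2Ku=X+\rho$. Multiplied by $4K$, the probabilities of the four outcomes are $e^{\pm\Sigma}+\rho$ and $e^{\pm\Delta}-\rho$. They are nonnegative, so
\begin{equation}\label{eq:range}
-e^{-\Sigma}\le\rho\le e^{-\Delta}.
\end{equation}
After multiplication by $K(3-c)$, the claim becomes $D\ge0$, where
\begin{equation}\label{eq:D}
D=0.934\,(X+KC)+0.066\,(1+c)K-0.32\,(3-c)(X+\rho).
\end{equation}
If $\rho=0$, then $D=0.007X+0.033\cosh\Delta>0$. The next two propositions cover the other cases.

\begin{proposition}\label{prop:pos}
If $\rho>0$, then $D\ge0$.
\end{proposition}

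\begin{proof}
\emph{A lower bound on $C$.} The odd function $y\mapsto t=t(\tanh y)$ has derivative $\sqrt{\pi/2}\,(1-\tanh^2y)\,e^{t^2/2}$. This is at most $\sqrt{\pi/2}$ by~\eqref{eq:polya}. Hence $(t_1+t_2)^2\le\frac\pi2\Sigma^2$ and $(t_1-t_2)^2\le\frac\pi2\Delta^2$. Let $\kappa\ge1$ be the average of $1/(1-\sin\psi)$ over $0\le\psi\le\arcsin\rho$. Integration gives
\begin{equation}\label{eq:kappa}
\frac\pi2\,c\kappa=\sigma,\qquad\text{where }\sigma=\sqrt{\frac{1+\rho}{1-\rho}}-1 .
\end{equation}
Jensen's inequality applied to~\eqref{eq:C} yields
\[
C\ge c\Lambda,\qquad\text{where }\Lambda=\exp\left(-\tfrac\pi8(\Sigma^2+\kappa\Delta^2)\right).
\]
Let $D'\le D$ be the expression~\eqref{eq:D} with $c\Lambda$ in place of $C$.

\emph{Reduction to $\Sigma=0$.} Fix $\rho$ and $\Delta$, and view $D'$ as a function of $X$. We have $\ln K\le(y_1^2+y_2^2)/2=(\Sigma^2+\Delta^2)/4$, so $\Lambda\le K^{-3/2}$. Using $\Sigma\le\sinh\Sigma$,
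\[
\frac{\partial(K\Lambda)}{\partial X}=\Lambda\left(\frac12-\frac\pi4\,\frac{\Sigma}{\sinh\Sigma}\,K\right)\ge-K^{-3/2}\left(\frac\pi4K-\frac12\right)\ge-\left(\frac\pi6\right)^{3/2}>-0.38 .
\]
(The extreme case of the second inequality is $K=6/\pi$.) Therefore
\[
\frac{\partial D'}{\partial X}\ge0.007+0.353\,c-0.934\cdot0.38\,c\ge(0.36-0.355)\,c>0,
\]
and it suffices to bound $D'$ at $\Sigma=0$.

\emph{Linearization.} Let $\Sigma=0$ and $v=2\cosh\Delta-2$. Then $K=1+v/4$ and $v\ge\Delta^2$, and~\eqref{eq:range} gives
\[
0\le v\le(1-\rho)^2/\rho .
\]
As a function of $\Delta$, the quantity $\ln K+\frac18v-\frac38\Delta^2$ is even, vanishes at $0$, and has second derivative $\frac12(K+K^{-1})-1\ge0$. It is thus nonnegative. Since $\frac\pi8\kappa\ge\frac38$, it follows that
\[
\ln(K\Lambda)\ \ge\ \ln K-\tfrac\pi8\kappa v+\tfrac38(v-\Delta^2)\ \ge\ -\left(\tfrac\pi8\kappa-\tfrac14\right)v .
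\]
For all real $x$ we have $0.934\,e^x\ge0.9018+0.7x$, since the minimum of $0.934\,e^x-0.7x$ is $0.7(1+\ln\frac{0.934}{0.7})>0.9018$. With~\eqref{eq:kappa} we get
\[
0.934\,cK\Lambda\ge0.9018\,c-0.175(\sigma-c)v,
\]
and hence
\begin{equation}\label{eq:lin}
D'\ge0.04-0.96\rho+c\,(1.2878+0.32\rho)+v\,(0.0165+0.1915\,c-0.175\,\sigma).
\end{equation}
The right side is affine in $v$, so we only need to check the two endpoints. We use
\[
c\ge0.6366\rho+0.106\rho^3,\qquad \sigma\le\rho+\frac{\rho^2}{2(1-\rho)} .
\]
The first bound comes from the Taylor series of $\arcsin$. The second is the AM--GM inequality for $1+\rho$ and $1/(1-\rho)$.

At $v=0$, the right side of~\eqref{eq:lin} is at least $0.04-0.1402\rho+0.2037\rho^2$. This quadratic has negative discriminant, so it is positive. At $v=(1-\rho)^2/\rho$, the right side is at least
\begin{align*}
f(\rho)&=0.04-0.1402\rho+0.2037\rho^2+0.1365\rho^3+0.0339\rho^4\\
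&\qquad+(1-\rho)^2\left(\frac{0.0165}\rho+0.1219+0.0202\rho^2-0.175\right)-0.0875\,\rho(1-\rho)\\
&=\frac{0.0165}\rho-0.0461-0.105\rho+0.2583\rho^2+0.0961\rho^3+0.0541\rho^4 .
\end{align*}
We have $f''>\frac12$ on $(0,1)$, while $f(0.36)>0.0008$ and $|f'(0.36)|<0.0012$. Thus $f>0.0008-0.0012^2>0$.
\end{proof}

\begin{proposition}\label{prop:neg}
If $\rho<0$, then $D\ge0$.
\end{proposition}

\begin{proof}
Put $r=-\rho$ and $a=-c$. The Taylor coefficients of $\frac2\pi\arcsin$ are nonnegative and sum to $1$, so $a\le0.64r+0.36r^3\le r$.

The number $KC$ is the correlation of the two threshold functions. Normalize them to have mean $0$ and variance $1$, and expand them in orthonormal Hermite polynomials. Then $KC=\sum_{m\ge1}\rho^m\hat f_1(m)\hat f_2(m)$. By~\eqref{eq:polya}, the first coefficients satisfy
\[
\omega_i:=|\hat f_i(1)|=\sqrt{2/\pi}\;e^{-t_i^2/2}/s_i\le\sqrt{2/\pi}\;s_i^{\pi/2-1}.
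\]
Since $K\ge(1+X)/2\ge1$ and $\pi/2-1>0.57$, we have
\[
\omega_1\omega_2\le\omega:=\frac2\pi\left(\frac2{1+X}\right)^{0.57}.
\]
By Cauchy--Schwarz, the terms with $m\ge2$ contribute at most $r^2\sqrt{(1-\omega_1^2)(1-\omega_2^2)}\le r^2(1-\omega_1\omega_2)$ in absolute value. So $KC\ge-r+r(1-r)(1-\omega)$, and~\eqref{eq:D} gives
\begin{equation}\label{eq:neg}
D\ge0.033\,(1-a)(1+X)+0.934\,r(1-r)(1-\omega)-(0.026+0.32a)(X-r).
\end{equation}
The right side is concave in $X$, and $1\le X\le(1+r^2)/2r$ by~\eqref{eq:range}. Again we check the two endpoints.

At $X=1$, using $a\le r$, the right side of~\eqref{eq:neg} is at least $(1-r)(0.066+0.339r-0.026-0.32r)>0$.

At $X=(1+r^2)/2r$, multiply it by $2r/(1-r^2)$. The result is
\[
0.033\,(1+r)\frac{1-a}{1-r}+\frac{1.868\,r^2(1-\omega)}{1+r}-0.026-0.32a .
\]
Substitute $a\le0.64r+0.36r^3$, which also gives $\frac{1-a}{1-r}\ge1+0.36r+0.36r^2$. The expression is then at least $r^2(B(r)-R(r))$, where
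\[
B(r)=0.023-0.104r+\frac{1.868}{1+r}\left(1-\frac2\pi\Bigl(\frac{4r}{(1+r)^2}\Bigr)^{0.57}\right),\qquad R(r)=\frac{0.16}r-\frac{0.007}{r^2}.
\]
The function $B$ is decreasing on $(0,1]$. The function $R$ attains its maximum $\frac{32}{35}$ at $r=0.0875$ and decreases afterwards. Evaluating at the ends of five intervals gives
\begin{center}
\begin{tabular}{c|ccccc}
$r$ & $(0,0.17]$ & $[0.17,0.28]$ & $[0.28,0.48]$ & $[0.48,0.8]$ & $[0.8,1]$\\ \hline
$B(r)>$ & $0.919$ & $0.705$ & $0.489$ & $0.321$ & $0.258$\\
$R(r)<$ & $0.915$ & $0.699$ & $0.483$ & $0.303$ & $0.190$
\end{tabular}
\end{center}
so $B>R$ throughout.
\end{proof}

This completes the proof of Lemma~\ref{lem:key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Average Proposition~\ref{prop:edge} over the choice of $\beta$, apply Lemma~\ref{lem:key} to each edge, and sum with weights $w_{ij}$. By Lemma~\ref{lem:sdp},
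\[
\E\,\Fp(\ct)\ge0.64\,(n-2)\,\E\sum_{i<j}w_{ij}u_{ij}-\frac34\,\E\sum_id_i\sum_{k\ne i}|\rho_{ik}|\ge0.64\,(n-2)(\BIS-\eta W)-6\eta nW .
\]
Since $\BIS\le W$, this implies~\eqref{eq:main}. Algorithm~\ref{algo:sdp} takes time $n^{O(\eta^{-4})}$. As $\rho_{ij}\le1-\eta$, the loop in Algorithm~\ref{algo:hc} ends after $O(\eta^{-1/2}\log n)$ rounds in expectation.

If $n$ is odd, add an isolated vertex and delete it from the output tree. Adding it does not lower $\OPT$, and deleting it costs at most $W$. Instances with $n<1/\eta$ are solved by exhaustive search. On all others, Proposition~\ref{prop:aav} and $\OPT\ge(n-2)W/3$ turn~\eqref{eq:main} into $\E\,\Fp(\ct)\ge(0.64-O(\eta))\OPT$. Take $\eta$ to be a small multiple of $\eps$.
\end{proof}

\section{Hardness of Approximation}\label{sec:hard}

\begin{theorem}\label{thm:hard}
There is a constant $\eps_0>0$ such that approximating objective~\eqref{eq:obj} within a factor $1-\eps_0$ is NP-hard, even if all similarities are $0$ or $1$.
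\end{theorem}

We reduce from \textsc{3-Terminal Cut}. An instance is a weighted graph $H$ on a vertex set $U$ with terminals $s_1,s_2,s_3$. Its optimum $\mc(H)$ is the least weight cut by a partition of $U$ into three parts with one terminal each.

\begin{theorem}[\cite{DJPSY94}, with~\cite{H01}]\label{thm:3cut}
There is a constant $\delta>0$ for which the following is NP-hard. Given $H$ with polynomially bounded integer weights of total $m$, and an integer $k\le m$, distinguish between
\begin{itemize}
\item YES: $\mc(H)\le k$;
\item NO: $\mc(H)\ge k+\delta m$.
\end{itemize}
\end{theorem}

This is the gap form of the MAX SNP-hardness result of Dahlhaus et al. Their reduction replaces each edge of a \textsc{Max-Cut} instance $(V_0,E_0)$ by a fixed gadget, so that $\mc(H)$ equals $28|E_0|$ minus the maximum cut. The maximum cut is NP-hard to estimate within a small constant times $|E_0|$.

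\begin{proof}[Proof of Theorem~\ref{thm:hard}]
We first build a weighted instance in which large stars force the terminals apart. We then remove the weights.

\emph{The weighted instance.} Let
\[
q=\lceil1/\delta\rceil,\qquad M=2qm,\qquad\lambda=3(M+m),\qquad N=2(2q+1)(6q+4)|U| .
\]
Form $G$ from $H$ by adding weight $M$ between $s_1$ and $s_2$, and by adding three new vertex sets $A_1,A_2,A_3$ of sizes $qN,qN,N$. Join $s_a$ to every vertex of $A_a$ by an edge of weight $\lambda/N$. The total weight is $W=(2q+1)(6q+4)m$, so
\[
|U|W=Nm/2,\qquad nW\le120\,q^3Nm .
\]
Put $C_0=\frac\lambda N\sum_a\binom{|A_a|+1}2+2qNM$. We claim that
\begin{equation}\label{eq:sandwich}
C_0+2qN\mc(H)\ \le\ \min_\ct\Fm(\ct)\ \le\ C_0+(2q+1)N\mc(H)+|U|W .
\end{equation}

For the upper bound, take an optimal partition $(U_1,U_2,U_3)$ with $s_a\in U_a$. Build $\ct_a$ by starting with any tree on $U_a$ and attaching the vertices of $A_a$ above it, one at a time. Merge $\ct_1$ with $\ct_2$, and then merge the result with $\ct_3$. Suppose we count only leaves outside $U$. Then the stars and the added weight $M$ cost $C_0$, the uncut edges of $H$ cost nothing, and each cut edge costs at most $(2q+1)N$ times its weight. The leaves in $U$ add at most $|U|W$.

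For the lower bound, let $\ct$ be any binary tree. Call an ordered pair $(v,v')\in A_a\times A_{a'}$ with $a\ne a'$ \emph{bad} if $v'\in\ct(s_a,v)$, and let $\Xi$ be the number of bad pairs. The clusters $\ct(s_a,v)$ for $v\in A_a$ are nested, so $\sum_{v\in A_a}|\ct(s_a,v)\cap A_a|\ge\binom{|A_a|+1}2$. The stars therefore cost at least
\[
\frac\lambda N\sum_a\binom{|A_a|+1}2+\frac{\lambda\,\Xi}N .
\]
Suppose that $v\in A_a$ lies outside $\ct(s_a,s_{a'})$, and let $v'\in A_{a'}$. The clusters $\ct(s_a,v)$ and $\ct(s_{a'},v')$ both contain $s_{a'}$, so they are nested. Hence $(v,v')$ or $(v',v)$ is bad. It follows that $\ct(s_a,s_{a'})$ misses at most $\Xi/N$ vertices of $A_a$. Now let $S=\ct(s_1,s_2)$.
\begin{itemize}
\item If $s_3\in S$, then $S\supseteq\ct(s_3,s_1)$, so $|S|\ge(2q+1)N-3\Xi/N$. The added weight $M$ costs at least $2qNM+2qNm-3M\Xi/N$.
\item If $s_3\notin S$, then the two children of $S$ and the complement of $S$ define a 3-terminal cut of $H$. Each cut edge has its endpoints together only in clusters containing $S$. These edges and the added weight $M$ cost at least $(M+\mc(H))|S|$, and $|S|\ge2qN-2\Xi/N$.
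\end{itemize}
We have $\mc(H)\le m$, and in both cases the term $\lambda\Xi/N$ covers the deficit. This proves~\eqref{eq:sandwich}.

By~\eqref{eq:sandwich}, the minimum cost is at most $C_0+2qNk+\frac32Nm$ in the YES case and at least $C_0+2qNk+2Nm$ in the NO case. Since $\Fp=nW-\Fm$, the bounds on $\OPT(G)$ in the two cases differ by at least $nW/(240q^3)$. We multiply all weights by $N$, which makes them polynomially bounded integers and preserves this statement.

\emph{Removing the weights.} We use the standard point--line incidence graphs. Pick a polynomially bounded prime $p\ge\max(n^2,\max_{i,j}w_{ij})$. Replace each vertex $i$ by a copy $V_i$ of $\mathbb F_p^2$. For $i<j$, join $x\in V_i$ to $y\in V_j$ when
\[
x_1y_1+x_2+y_2\in\{0,1,\dots,w_{ij}-1\}.
\]
Call this unweighted graph $G'$. We claim that
\begin{equation}\label{eq:blow}
\bigl|p^{-5}\,\OPT(G')-\OPT(G)\bigr|\le3W .
\end{equation}
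For $d\in\mathbb F_p$, let $Q$ be the 0-1 matrix of the equation $x_1y_1+x_2+y_2=d$, and let $J$ denote all-ones matrices. All row and column sums of $Q$ equal $p$, and $QQ^{\top}=pI+J-I_p\otimes J_p$. Hence $\|Q-J/p\|\le\sqrt p$.

Fix a tree $\ct'$ for $G'$ and a leaf $z$. The relation $xy|z$ holds exactly when $x$ and $y$ lie in the same subtree $Y$ hanging off the path from the root to $z$. So the number of edges $xy$ between $V_i$ and $V_j$ with $xy|z$ differs from $w_{ij}/p$ times the number of pairs $(x,y)\in V_i\times V_j$ with $xy|z$ by at most
\[
w_{ij}\sqrt p\,\sum_Y\sqrt{|Y\cap V_i|\,|Y\cap V_j|}\le w_{ij}\,p^{5/2}.
\]
Sum over $i<j$ and over the $np^2$ choices of $z$. Up to an error of $nW/\sqrt p\le W$, we find that $p^{-5}\Fp(\ct')$ equals
\[
\sum_{i<j}w_{ij}\sum_{h\in V}\ \Pr_{x\in V_i,\,y\in V_j,\,z\in V_h}[xy|z].
\]
The terms with $h\in\{i,j\}$ contribute between $0$ and $2W$. The other terms add up to the expected value, in $G$, of the tree that $\ct'$ induces on one random vertex from each $V_i$. This is at most $\OPT(G)$. It equals $\OPT(G)$ when $\ct'$ comes from an optimal tree for $G$ by replacing each leaf $i$ with a tree on $V_i$. This proves~\eqref{eq:blow}.

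We may assume $n\ge2880\,q^3$, since smaller instances can be solved directly. Then~\eqref{eq:blow} leaves a gap of at least $nW/(480q^3)$ between the two cases. As $\OPT(G)\le nW$, the theorem holds for any $\eps_0<1/(480q^3)$.
\end{proof}

\section{Conclusion}\label{sec:concl}

Keeping the vectors of the bisection relaxation for the whole tree raises the approximation ratio for the Moseley--Wang objective from $0.585$ to $0.64-\eps$. We have also shown that the objective has no approximation scheme unless $\mathrm P=\mathrm{NP}$.

The exact threshold is still unknown, and our two bounds are far apart. The present analysis has little room left: at $b_1=b_2=0$ and $\rho=\frac14$, the ratio in Lemma~\ref{lem:key} is below $0.655$. Moreover, by the remark after Theorem~\ref{thm:main}, a ratio above $\frac23$ cannot be proved by comparing the output with $n\cdot\BIS$ alone. Passing $\frac23$ will require a sharper upper bound on the optimal tree.

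\end{document}
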